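\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{Poisson equation without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an optimal inequality for the integral of the Green's function over a pair of sets, valid on every complete manifold with positive bottom spectrum. It gives existence and sharp estimates of bounded solutions to the Poisson equation, with the usual Ricci lower bound replaced by exponential bounds on the volume growth and on the local Sobolev constant. Examples show that neither bound can be dropped. We also answer two questions of Munteanu, Sung and Wang, on integrals of the Green's function over geodesic spheres and on exponential decay for a semilinear inequality.
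\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq 2$, be a complete connected noncompact manifold. This paper is concerned with bounded and decaying solutions of the Poisson equation
\begin{equation*}
\Delta u=-\varphi
\end{equation*}
when the bottom spectrum
\begin{equation*}
\lambda_1=\inf_{\phi\in C_0^\infty(M)}\frac{\int_M|\nabla\phi|^2}{\int_M\phi^2}
\end{equation*}
is positive. Such a manifold has a minimal positive Green's function $G(x,y)$, and we write $G\varphi(x)=\int_MG(x,y)\varphi(y)\,dy$. We denote by $\V(E)$ the volume of a set $E$, by $\V(x,r)$ the volume of the ball $B(x,r)$, by $r(x,E)$ the distance from $x$ to $E$, and by $r(x)$ the distance from $x$ to a fixed point $p$.

Strichartz \cite{S} observed that $G$ is bounded on $L^q(M)$ for $1<q<\infty$. Since the volume of $M$ grows at least exponentially, this says nothing about functions which decay like a power of $r$. For such functions a solution was constructed by Munteanu and Sesum \cite{MS}, and the following result was proved in \cite[Theorem 1.5]{MSW}.

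\begin{theorem}\label{old}
(Munteanu-Sung-Wang) Suppose that $\lambda_1>0$ and $\Ric\geq-(n-1)K$. If $\varphi$ is smooth and $|\varphi|\leq(1+r)^{-k}$ with $k>1$, then the Poisson equation has a bounded solution $u$. If also $\inf_x\V(x,1)>0$, then $|u|\leq C(1+r)^{1-k}$.
\end{theorem}

The same authors \cite{MSW2} extended this to manifolds with a weighted Poincar\'e inequality and a Ricci lower bound compatible with the weight. Catino, Monticelli and Punzo \cite{CMP1,CMP2} considered positive essential spectrum and weighted Poincar\'e inequalities at infinity. They allow the Ricci curvature to be unbounded below, and they prove that $G\varphi$ converges when the decay of $\varphi$ compensates for the Ricci lower bound. They do not obtain boundedness. In each of these works the curvature enters through the gradient estimate for harmonic functions.

We show that curvature is not needed. The only local information we use is the following quantity. Fix a number $\nu>2$ with $\nu\geq n$.

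\begin{definition}
The Sobolev volume $v(x)$ is the supremum of all $\xi>0$ for which there is a radius $0<s\leq1$ such that
\begin{equation}\label{sob}
\xi^{\frac2\nu}\left(\int|\phi|^{\frac{2\nu}{\nu-2}}\right)^{\frac{\nu-2}{\nu}}\leq\int\left(s^2|\nabla\phi|^2+\phi^2\right)\quad\text{for all }\phi\in C_0^\infty(B(x,s)).
\end{equation}
For $E\subset M$ we put $v(E)=\inf_Ev$.
\end{definition}

On any manifold, $v$ has a positive lower bound on each compact set, and $v(x)\leq C\,\V(x,1)$. When the Ricci curvature is bounded below, $v(x)$ is comparable to $\V(x,1)$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $M$ be a complete manifold with $\lambda_1>0$. Suppose that for some $a>0$,
\begin{equation}\label{H}
\V(p,R)\leq e^{a(1+R)}\quad\text{and}\quad v(x)\geq e^{-a(1+r(x))}
\end{equation}
for all $R>0$ and $x\in M$. If $\varphi$ is smooth and $|\varphi|\leq(1+r)^{-k}$ with $k>1$, then $u=G\varphi$ is a bounded solution of the Poisson equation, and
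\begin{equation}\label{rate}
|u|(x)\leq C\left[\ln\left(2+v(x)\,e^{2\sqrt{\lambda_1}\,r(x)}\right)\right]^{1-k}.
\end{equation}
\end{theorem}

A Ricci lower bound implies (\ref{H}), so both parts of Theorem \ref{old} are contained in (\ref{rate}). The hypothesis is much weaker than a curvature bound. For example, it holds on every manifold of at most exponential volume growth whose injectivity radius decays at most exponentially (see Lemma \ref{vlow}).

The rate $r^{1-k}$, which is attained on hyperbolic space, holds as soon as $v\geq c\,e^{-br}$ with $b<2\sqrt{\lambda_1}$. Under a Ricci lower bound this particular consequence can also be read from \cite[Theorem 4.2]{MSW}. More generally, $u$ decays whenever $v\,e^{2\sqrt{\lambda_1}r}\to\infty$. This threshold is exact. On the cusp end of the hyperbolic manifold in Section 5, the quantity is bounded above and below, and $u$ does not decay.

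One would like to have Theorem \ref{old} with no hypothesis other than $\lambda_1>0$. That statement is false, and each half of (\ref{H}) is needed.

\begin{theorem}\label{counter}
Let $n\geq2$, $k>1$, and let $\omega$ be a positive non-increasing function. For each of the following sets of conditions there are a complete manifold $M^n$ with $\lambda_1>0$, a constant $c>0$ and a smooth function $\varphi\geq0$ which satisfy them, and for which the Poisson equation has no bounded solution.

(i) $\varphi\leq(1+r)^{-k}$, $\V(p,R)\leq e^{c(1+R)^k}$ and $v\geq e^{-c(1+r)}$.

(ii) $\varphi\leq(1+r)^{-k}$, $\V(p,R)\leq e^{c(1+R)}$ and $v\geq e^{-c(1+r)^k}$.

(iii) $\varphi\leq\omega(r)$, $\V(p,R)\leq e^{c(1+R)}$ and $\V(x,1)\geq c^{-1}$ for all $x$.
\end{theorem}

The exponent $k$ in the bounds on $\V$ and $v$ in (i) and (ii) is exactly critical, as any smaller exponent yields a bounded solution (Corollary \ref{gamma}). By (iii), $v(x)$ cannot be replaced by $\V(x,1)$. Behind these facts is a result which assumes nothing about $M$ except $\lambda_1>0$. Here and below, $C_0$ depends only on $\nu$ and $\lambda_1$.

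\begin{theorem}\label{general}
Let $M$ be a complete manifold with $\lambda_1>0$. Let $\varphi$ be smooth and bounded, put $E_s=\{|\varphi|>s\}$, and assume that $\int_0^\infty\ln(1+\V(E_s))\,ds<\infty$.

(i) The integral $u=G\varphi$ converges and
\begin{equation}\label{gen}
|u|(x)\leq\frac1{4\lambda_1}\int_0^\infty\ln\left(1+\frac{\V(E_s)}{v(x)}\right)ds+C_0\sup|\varphi|.
\end{equation}
It is the only solution of the Poisson equation such that $(|u|-\varepsilon)_+\in L^2(M)$ for every $\varepsilon>0$.

(ii) Estimate (\ref{gen}) also holds with $v(E_s)$ in place of $v(x)$. In particular, $u$ is bounded if the resulting integral is finite.

(iii) Suppose that the integral in (ii) is finite and that $\varphi\to0$ at infinity. If $G(p,\cdot)\to0$ at infinity, then so does $u$. The converse holds when $\varphi\geq0$ is not identically zero.
\end{theorem}

On $\mathbb{H}^n$ we have $4\lambda_1=(n-1)^2$ and $\int_{B(p,R)}G(p,y)\,dy=\frac{R}{n-1}+O(1)$. Hence for every nonnegative radial non-increasing $\varphi$, the two sides of (\ref{gen}) at $x=p$ differ by at most $C\sup\varphi$. So the integrability condition and the constant $\frac1{4\lambda_1}$ are both optimal.

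The proofs start from the following inequality.

\begin{theorem}\label{double}
Let $M$ be a complete manifold with $\lambda_1>0$. For measurable sets with $0<\V(A)\leq\V(E)<\infty$,
\begin{equation}\label{dbl}
\int_A\int_EG(x,y)\,dy\,dx\leq\frac{\V(A)}{\lambda_1}\left(1+\frac14\ln\frac{\V(E)}{\V(A)}\right).
\end{equation}
\end{theorem}

This is best possible in every dimension and for every value of the ratio $\V(E)/\V(A)$ (Proposition \ref{sharp}). The weaker inequality with $\frac12$ in place of $\frac14$ follows by splitting the time integral of the heat semigroup, a familiar device for occupation times of random walks (see \cite{LPSZ}). Related bounds of Talenti type are available under isoperimetric hypotheses (see \cite{GP}). Our proof applies the Poincar\'e inequality to a truncated square root of a potential. This refines an idea of Li and Wang \cite{LW1} and of Munteanu and Sesum \cite{MS}, who applied it to $\sqrt G$.

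Combining (\ref{dbl}) with Agmon's method \cite{A} and De Giorgi's iteration, we obtain a pointwise estimate for $\int_EG(x,y)\,dy$ in Theorem \ref{point}. Theorem \ref{old} was derived from the bound $\int_{B(p,R)}G(x,y)\,dy\leq C(1+R)$, for which a heat kernel proof is given in \cite{MSW2}. We obtain this bound with an explicit leading constant.

\begin{corollary}\label{ric}
Suppose that $\lambda_1>0$ and $\Ric\geq-(n-1)K$ with $K>0$. There is $C=C(n,K,\lambda_1)$ such that for all $x$, all $R>0$ and all bounded measurable $E$,
\begin{align*}
\int_{B(x,R)}G(x,y)\,dy&\leq\frac{(n-1)\sqrt K}{4\lambda_1}\,R+C,\\
\int_EG(x,y)\,dy&\leq\frac{(n-1)\sqrt K}{4\lambda_1}\,\mathrm{diam}(E)+C.
\end{align*}
\end{corollary}

The first constant is attained on $\mathbb{H}^n$ and the second on a hyperbolic cusp. At the end of \cite[Section 3]{MSW} it is asked whether, under these assumptions, $\int_{\partial B(p,t)}G(x,y)\,dy$ is bounded independently of $x$ and $t$. The answer is no. In fact, a shell of bounded width can carry a fixed fraction of the bound for the whole ball, even when $x=p$.

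\begin{theorem}\label{sphere}
For every $n\geq3$ there is a complete manifold $M^n$ with bounded curvature and $\lambda_1>0$ such that
\begin{equation*}
\limsup_{t\to\infty}\frac1t\int_{\partial B(p,t)}G(p,y)\,dy>0.
\end{equation*}
\end{theorem}

Theorems \ref{main}, \ref{general} and \ref{double} will be proved for smooth metric measure spaces $(M,g,e^{-f}dx)$, with no condition on the Bakry-Emery curvature. They therefore apply to a weighted Poincar\'e inequality $\int\rho\phi^2\leq\int|\nabla\phi|^2$ as well, when $\rho>0$ is smooth and $\rho g$ is complete. Indeed, the space $(M,\rho g,\rho\,dx)$ then has $\lambda_1\geq1$.

As an application we consider a semilinear inequality. The next theorem also holds in the weighted setting. Under a curvature bound, \cite[Theorem 1.10]{MSW} gives $\psi\leq Ce^{-r^\delta}$ for some $\delta>0$, and the question of exponential decay is raised there.

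\begin{theorem}\label{semi}
Suppose that $\lambda_1>0$, $\V(p,R)\leq e^{a(1+R)}$ and $\inf_Mv>0$. Let $\psi\geq0$ be locally Lipschitz and satisfy $\Delta\psi\geq-c\psi^q$ weakly, where $c>0$ and $q>1$. If $\psi\,r^{\frac1{q-1}}\to0$ at infinity, then
\begin{equation*}
\psi(x)\leq C\,e^{-\sqrt{\lambda_1}\,r(x)}.
\end{equation*}
\end{theorem}

The exponent $\sqrt{\lambda_1}$ is optimal, as we explain after the proof.

\section{Double integral estimates}

In this section we prove Theorem \ref{double} and an off-diagonal estimate which complements it. Throughout Sections 2, 3 and 4, $(M,g,e^{-f}dx)$ is a complete smooth metric measure space. All integrals and volumes, including those in (\ref{sob}), refer to the measure $e^{-f}dx$. We write $\Delta$ for $\Delta_f=\Delta-\langle\nabla f,\nabla\rangle$ and $\lambda$ for $\lambda_1(\Delta_f)>0$.

We use the following standard facts (see \cite{Gr}). By completeness, the inequality $\lambda\int\phi^2\leq\int|\nabla\phi|^2$ holds for all $\phi\in W^{1,2}(M)$. For $\varphi\in L^2(M)$, the function $u=G\varphi$ is the unique $L^2$ solution of $\Delta u=-\varphi$. It belongs to $W^{1,2}(M)$ and satisfies
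\begin{equation}\label{weak}
\int_M\langle\nabla u,\nabla\phi\rangle=\int_M\varphi\,\phi\quad\text{for all }\phi\in W^{1,2}(M).
\end{equation}
If $\varphi$ is also bounded, then $u$ is of class $C^1$.

\begin{proof}[Proof of Theorem \ref{double}]
Let $\theta=\V(E)/\V(A)\geq1$ and $\varepsilon=\frac1{4\theta}$. Define
\begin{equation}\label{Phi}
\Phi(t)=\begin{cases}\frac{t}{2\sqrt\varepsilon}&\text{for }0\leq t\leq2\varepsilon,\\[2pt]
\sqrt{t-\varepsilon}&\text{for }2\varepsilon\leq t\leq\varepsilon+\frac14,\\[2pt]
t-\varepsilon+\frac14&\text{for }t\geq\varepsilon+\frac14,\end{cases}
\end{equation}
and $\Psi(t)=\int_0^t(\Phi')^2$. The two linear pieces are tangent to $\sqrt{t-\varepsilon}$. So $\Phi$ is $C^1$ with bounded derivative, and $(t-\varepsilon)_+\leq\Phi^2(t)$. Also, $\Psi(\varepsilon+\frac14)=\frac12+\frac14\ln\theta$. We claim that
\begin{equation}\label{Theta}
(t-\varepsilon)_+-\Phi^2(t)+\Psi(t)\leq\frac34+\frac14\ln\theta\quad\text{for all }t\geq0.
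\end{equation}
For $t\leq\varepsilon+\frac14$ the left side is at most $\Psi(\varepsilon+\frac14)$. For $t=\varepsilon+y$ with $y\geq\frac14$ it equals
\begin{equation*}
y-\left(y+\tfrac14\right)^2+\tfrac12+\tfrac14\ln\theta+y-\tfrac14=\tfrac34+\tfrac14\ln\theta-\left(y-\tfrac34\right)^2.
\end{equation*}
This proves (\ref{Theta}).

Now let $w=\lambda\,G\chi_A\geq0$. Both $\Phi(w)$ and $\Psi(w)$ belong to $W^{1,2}(M)$. The Poincar\'e inequality and (\ref{weak}) give
\begin{equation*}
\lambda\int_M\Phi^2(w)\leq\int_M\Phi'(w)^2|\nabla w|^2=\int_M\langle\nabla w,\nabla\Psi(w)\rangle=\lambda\int_A\Psi(w).
\end{equation*}
Therefore,
\begin{align*}
\int_Ew&\leq\varepsilon\V(E)+\int_A(w-\varepsilon)_++\int_{M\setminus A}\Phi^2(w)\\
&\leq\frac14\V(A)+\int_A\left((w-\varepsilon)_+-\Phi^2(w)+\Psi(w)\right).
\end{align*}
By (\ref{Theta}) the right side is at most $\V(A)(1+\frac14\ln\theta)$. Since $G$ is symmetric, this is (\ref{dbl}).
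\end{proof}

\begin{corollary}\label{level}
Let $\V(E)<\infty$ and $u=G\chi_E$. Then for all $t\geq0$,
\begin{equation*}
\V\left(E\cap\{u>t\}\right)\leq e^{4-4\lambda t}\,\V(E).
\end{equation*}
\end{corollary}

\begin{proof}
Let $A=E\cap\{u>t\}$. If $\V(A)>0$, then $t\V(A)\leq\int_Au$, and (\ref{dbl}) gives $\ln(\V(E)/\V(A))\geq4\lambda t-4$.
\end{proof}

The next lemma is a form of Agmon's estimate \cite{A}; compare \cite{LW}. What matters for us is that it applies to the part of a potential above any level.

\begin{lemma}\label{agmon}
Let $\varphi\geq0$ belong to $L^2(M)$ and vanish outside $E$. Let $u=G\varphi$, $t\geq0$ and $d\geq0$. Then
\begin{equation*}
\int_{\{r(\cdot,E)\geq d\}}(u-t)_+^2\leq\frac{e^{-2\sqrt\lambda\,d}}{\lambda^2}\int_{\{u>t\}}\varphi^2.
\end{equation*}
\end{lemma}

\begin{proof}
Put $w=(u-t)_+$ and $I=\int_{\{u>t\}}\varphi^2$. For a bounded Lipschitz function $\zeta$,
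\begin{equation*}
\int_M|\nabla(\zeta w)|^2=\int_M|\nabla\zeta|^2w^2+\int_M\langle\nabla u,\nabla(\zeta^2w)\rangle.
\end{equation*}
By the Poincar\'e inequality and (\ref{weak}),
\begin{equation}\label{ag}
\int_M\left(\lambda\zeta^2-|\nabla\zeta|^2\right)w^2\leq\int_M\zeta^2w\,\varphi.
\end{equation}
Taking $\zeta=1$ we get $\int_Mw^2\leq\lambda^{-2}I$, and hence $\int_Mw\varphi\leq\lambda^{-1}I$.

Now take $\zeta=\exp(\sqrt\lambda\min\{r(\cdot,E),d\})$, which equals $1$ on $E$. The function $\lambda\zeta^2-|\nabla\zeta|^2$ is nonnegative, and it equals $\lambda e^{2\sqrt\lambda d}$ almost everywhere on $\{r(\cdot,E)\geq d\}$. The lemma follows from (\ref{ag}).
\end{proof}

In particular, taking $t=0$ gives
\begin{equation*}
\int_A\int_EG(x,y)\leq\frac1\lambda\sqrt{\V(A)\V(E)}\;e^{-\sqrt\lambda\,r(A,E)},
\end{equation*}
which is \cite[Theorem 3.1]{MSW} without the factor $e^{\sqrt\lambda}(1+r(A,E))$.

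\section{Green's function estimates}

In this section we pass from averages to pointwise bounds. We begin with a mean value inequality, proved by De Giorgi's iteration.

\begin{lemma}\label{mv}
Let $u$ be locally Lipschitz with $\Delta u\geq-F$ weakly on $B(x,1)$, where $F\geq0$ is a constant. Then
\begin{equation*}
u(x)\leq F+C(\nu)\left(\frac1{v(x)}\int_{B(x,1)}u_+^2\right)^{\frac12}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\xi$ and $s$ satisfy (\ref{sob}), and let $\delta>F$. For $j\geq0$ put
\begin{equation*}
B_j=B\left(x,\tfrac s2(1+2^{-j})\right),\quad w_j=\left(u-\delta(1-2^{-j})\right)_+,\quad Y_j=\int_{B_j}w_j^2.
\end{equation*}
Let $0\leq\eta\leq1$ be a cut-off function equal to $1$ on $B_{j+1}$ and to $0$ outside $B_j$, with $|\nabla\eta|\leq2^{j+2}/s$. On $\Omega=B_j\cap\{w_{j+1}>0\}$ we have $w_j\geq2^{-j-1}\delta$. Hence $\V(\Omega)\leq4^{j+1}\delta^{-2}Y_j$, and $Fw_{j+1}\leq2^{j+1}w_j^2$ on $B_j$. Testing the differential inequality with $\eta^2w_{j+1}$ gives
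\begin{equation*}
\int|\nabla(\eta w_{j+1})|^2\leq\int|\nabla\eta|^2w_{j+1}^2+F\int\eta^2w_{j+1}\leq\left(4^{j+2}s^{-2}+2^{j+1}\right)Y_j.
\end{equation*}
So the right side of (\ref{sob}) for $\phi=\eta w_{j+1}$ is at most $4^{j+3}Y_j$. By H\"older's inequality,
\begin{equation*}
Y_{j+1}\leq4^{j+3}\,Y_j\left(\V(\Omega)/\xi\right)^{2/\nu}.
\end{equation*}
Thus $Z_j=Y_j/(\xi\delta^2)$ satisfies $Z_{j+1}\leq16^{j+2}Z_j^{1+2/\nu}$. If $Z_0\leq c_\nu:=16^{-\nu-\nu^2/4}$, induction gives $Z_j\leq16^{-j\nu/2}Z_0$, and then $u\leq\delta$ on $B(x,s/2)$. This applies to every $\delta>F+(c_\nu\xi)^{-1/2}Y_0^{1/2}$. Taking the supremum over $\xi$ proves the lemma.
\end{proof}

Applied to $u=1$, the lemma shows that
\begin{equation}\label{vup}
v(x)\leq C(\nu)\,\V(x,1).
\end{equation}
Lower bounds for $v$ come from known Sobolev inequalities.

\begin{lemma}\label{vlow}
Let $f=0$ and $0<s\leq1$.

(i) If $\Ric\geq-Ks^{-2}$ on $B(x,2s)$, then $v(x)\geq c(n,\nu,K)\,\V(x,s)$.

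(ii) If the injectivity radius is at least $2s$ at each point of $B(x,s)$, then $v(x)\geq c(n,\nu)\,s^n$.

(iii) If $\Ric\geq-c\,(1+r)^{2\gamma-2}$ on $M$ with $\gamma\geq1$, then for some $a>0$,
\begin{equation}\label{Hg}
\V(p,R)\leq e^{a(1+R)^\gamma}\quad\text{and}\quad v(x)\geq e^{-a(1+r(x))^\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
In case (i), Saloff-Coste \cite[Theorem 3.1]{SC} proved (\ref{sob}) with $\xi=c\,\V(x,s)$, for $\nu=n$ if $n>2$ and for any $\nu>2$ if $n=2$. By interpolation with the $L^2$ norm, (\ref{sob}) remains true with the same $\xi$ when $\nu$ is increased.

In case (ii), every geodesic starting in $B(x,s)$ minimizes until it leaves that ball. By Croke \cite[Theorem 11]{Cr}, smooth domains $\Omega\subset B(x,s)$ then satisfy $\mathrm{A}(\partial\Omega)\geq c(n)\V(\Omega)^{\frac{n-1}n}$. As in $\mathbb{R}^n$, this implies
\begin{equation*}
\|\phi\|_{\frac{2\nu}{\nu-2}}\leq C\,\|\nabla\phi\|_2^{n/\nu}\,\|\phi\|_2^{1-n/\nu},
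\end{equation*}
and (\ref{sob}) follows with $\xi=c\,s^n$.

In (iii) the first bound is Bishop's volume comparison. For the second, apply (i) with $s=(1+r(x))^{1-\gamma}$, and note that the Bishop-Gromov theorem gives
\begin{equation*}
\V(p,1)\leq\V(x,1+r(x))\leq e^{C(1+r(x))/s}\,\V(x,s).\qedhere
\end{equation*}
\end{proof}

Since $f$ is locally bounded, (ii) also shows that $v$ has a positive lower bound on compact sets in the weighted case. We can now prove the main estimate of this section.

\begin{theorem}\label{point}
Let $E$ be a measurable set of finite volume, let $x\in M$, and put
\begin{equation*}
\tau=\frac{\V(E)}{v(x)}\,e^{-2\sqrt\lambda\,r(x,E)}.
\end{equation*}
Then, with $C_0$ depending only on $\nu$ and $\lambda$,
\begin{align}
G\chi_E(x)&\leq\frac1{4\lambda}\ln(1+\tau)+C_0,\label{p1}\\
G\chi_E(x)&\leq C_0\sqrt\tau\quad\text{if }r(x,E)\geq1,\label{p2}\\
\sup_MG\chi_E&\leq\frac1{4\lambda}\ln\left(1+\frac{\V(E)}{v(E)}\right)+C_0.\label{p3}
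\end{align}
\end{theorem}

\begin{proof}
Let $u=G\chi_E$ and $t\geq0$. Lemma \ref{agmon} with $d=(r(x,E)-1)_+$ and Corollary \ref{level} give
\begin{equation*}
\int_{B(x,1)}(u-t)_+^2\leq\lambda^{-2}e^{2\sqrt\lambda+4}\,e^{-2\sqrt\lambda\,r(x,E)}\,e^{-4\lambda t}\,\V(E).
\end{equation*}
Applying Lemma \ref{mv} to $u-t$, we conclude that
\begin{equation*}
u(x)\leq t+F+C(\nu,\lambda)\sqrt\tau\,e^{-2\lambda t}.
\end{equation*}
Here $F=1$ in general, and $F=0$ if $r(x,E)\geq1$. The choice $t=\frac1{4\lambda}\ln(1+\tau)$ proves (\ref{p1}), and $t=0$ proves (\ref{p2}).

Finally, let $t$ be the right side of (\ref{p3}), assumed finite. By (\ref{p1}), $u\leq t$ on $E$. Lemma \ref{agmon} with $d=0$ then shows that $u\leq t$ on $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ric}]
Take $\nu=n+1$. By Lemma \ref{vlow} and the Bishop-Gromov theorem,
\begin{equation*}
\frac{\V(x,R)}{v(x)}\leq C\,\frac{\V(x,R)}{\V(x,1)}\leq C\,e^{(n-1)\sqrt KR}.
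\end{equation*}
The first estimate follows from (\ref{p1}). The second follows from (\ref{p3}), because $\V(E)\leq\V(x,\mathrm{diam}(E))$ for every $x\in E$.
\end{proof}

\section{Solving Poisson equation}

We now apply Theorem \ref{point} to the Poisson equation, keeping the conventions of Section 2.

\begin{proof}[Proof of Theorem \ref{general}]
Let $b=\sup|\varphi|$. Since $|\varphi|=\int_0^b\chi_{E_s}\,ds$, we have
\begin{equation}\label{cake}
G|\varphi|=\int_0^bG\chi_{E_s}\,ds.
\end{equation}
So (\ref{gen}) follows from (\ref{p1}), and (ii) follows from (\ref{p3}). In particular $G|\varphi|$ is locally bounded. By Fubini's theorem $\Delta u=-\varphi$ in the sense of distributions, and so $u$ is smooth.

We next show that $(|u|-\varepsilon)_+\in L^2(M)$. For $\delta>0$ put
\begin{equation*}
U=\int_0^\delta G\chi_{E_s}\,ds,\qquad\eta=\frac1\lambda\int_0^\delta\left(1+\frac14\ln(1+\V(E_s))\right)ds,
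\end{equation*}
and fix $\delta$ so small that $\eta\leq\varepsilon$. For sets $A$ and $E$ of finite volume with $\V(A)>0$,
\begin{equation*}
\frac1{\V(A)}\int_AG\chi_E\leq\frac1\lambda\left(1+\frac14\ln_+\frac{\V(E)}{\V(A)}\right).
\end{equation*}
This is (\ref{dbl}) if $\V(A)\leq\V(E)$, and it follows from $\|G\|_{L^2\to L^2}\leq\lambda^{-1}$ otherwise. Hence the average of $U$ over $A$ is at most $\eta+\frac\delta{4\lambda}\ln_+\frac1{\V(A)}$. Letting $A$ exhaust $\{U>t\}$, we obtain
\begin{equation*}
\V(\{U>t\})\leq e^{-4\lambda(t-\eta)/\delta}\quad\text{for }t>\eta.
\end{equation*}
Thus $(U-\eta)_+\in L^2(M)$. As $|u|\leq U+b\,G\chi_{E_\delta}$ and $G\chi_{E_\delta}\in L^2(M)$, the claim follows.

The difference $h$ of two solutions with this property is harmonic, and $w=(\pm h-\varepsilon)_+\in L^2(M)$ for every $\varepsilon>0$. For a compactly supported cut-off function $\zeta$,
\begin{equation*}
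\lambda\int_M\zeta^2w^2\leq\int_M|\nabla(\zeta w)|^2=\int_M|\nabla\zeta|^2w^2.
\end{equation*}
Letting $\zeta\to1$ with $\sup|\nabla\zeta|\to0$ gives $w=0$. So $h=0$, and (i) is proved.

In the situation of (iii), estimate (\ref{p3}) shows that $\sup_MU\to0$ as $\delta\to0$. The set $E_\delta$ is bounded, so the local Harnack inequality gives $G\chi_{E_\delta}\leq C_\delta\,G(p,\cdot)$ outside a compact set. Hence $u\to0$ if $G(p,\cdot)\to0$. If $\varphi\geq0$ is not identically zero, the Harnack inequality also gives $u\geq c\,G(p,\cdot)$ outside a compact set. This proves the converse.
\end{proof}

\begin{corollary}\label{gamma}
Suppose that (\ref{Hg}) holds, and that $\varphi$ is smooth with $|\varphi|\leq(1+r)^{-k}$ for some $k>\gamma$. Then $G\varphi$ is a bounded solution of the Poisson equation.
\end{corollary}

\begin{proof}
For $0<s<1$ we have $E_s\subset B(p,s^{-1/k})$. So $\ln(1+\V(E_s))$ and $\ln(1+\V(E_s)/v(E_s))$ are at most $Cs^{-\gamma/k}$, which is integrable on $(0,1)$.
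\end{proof}

By Lemma \ref{vlow}, this applies when $f=0$ and $\Ric\geq-c(1+r)^{2\gamma-2}$. For the same range of $k$, existence of a solution, without a bound, is due to Catino, Monticelli and Punzo \cite{CMP1}.

We turn to the decay estimate, which we prove for a general majorant.

\begin{theorem}\label{decay}
Suppose that (\ref{H}) holds, and put
\begin{equation*}
D(x)=\ln\left(2+v(x)\,e^{2\sqrt\lambda\,r(x)}\right),\qquad\delta=\frac1{4(a+2\sqrt\lambda)}.
\end{equation*}
Let $\varphi$ be measurable with $|\varphi|\leq\omega(r)$, where $\omega$ is non-increasing and integrable on $[0,\infty)$. Then
\begin{equation}\label{dec}
G|\varphi|(x)\leq C\left(\omega(0)\,e^{-D(x)/4}+\int_{\delta D(x)}^\infty\omega(t)\,dt\right),
\end{equation}
where $C$ depends only on $\nu$, $\lambda$ and $a$.
\end{theorem}

\begin{proof}
By (\ref{p3}) and (\ref{H}), $\sup_MG\chi_{B(p,R)}\leq C(1+R)$. Following \cite{MSW}, we decompose dyadically. For $R\geq1$,
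\begin{equation*}
|\varphi|\leq\omega(0)\,\chi_{B(p,R)}+\sum_{j\geq0}\omega(2^jR)\,\chi_{B(p,2^{j+1}R)}.
\end{equation*}
Since $2^jR\,\omega(2^jR)\leq2\int_{2^{j-1}R}^{2^jR}\omega$, it follows that
\begin{equation}\label{dy}
G|\varphi|(x)\leq\omega(0)\,G\chi_{B(p,R)}(x)+C\int_{R/2}^\infty\omega(t)\,dt.
\end{equation}
With $R=1$ this proves (\ref{dec}) at all points where $D(x)\leq D_0$, for any fixed $D_0$.

Now let $D=D(x)>D_0$ and $R=2\delta D$. By (\ref{vup}) and (\ref{H}), $D\leq(a+2\sqrt\lambda)\,r(x)+C$, so $R\leq\frac12r(x)+C$. Choosing $D_0$ large, we therefore have
\begin{equation*}
1\leq R\leq r(x)-1\quad\text{and}\quad v(x)\,e^{2\sqrt\lambda\,r(x)}\geq\tfrac12e^D.
\end{equation*}
For $E=B(p,R)$, the number $\tau$ of Theorem \ref{point} satisfies
\begin{equation*}
\tau\leq\frac{e^{a(1+R)}}{v(x)}\,e^{-2\sqrt\lambda(r(x)-R)}\leq2e^a\,e^{(a+2\sqrt\lambda)R-D}=2e^a\,e^{-D/2}.
\end{equation*}
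By (\ref{p2}), $G\chi_{B(p,R)}(x)\leq Ce^{-D/4}$. Inserting this in (\ref{dy}) proves (\ref{dec}).
\end{proof}

For $\omega(t)=(1+t)^{-k}$ the right side of (\ref{dec}) is at most $CD(x)^{1-k}$, because $D\geq\ln2$. Together with Corollary \ref{gamma} for $\gamma=1$, this proves Theorem \ref{main}.

We close the section with the application to the semilinear inequality.

\begin{proof}[Proof of Theorem \ref{semi}]
Put $b=\frac1{q-1}$ and $P=c\,\psi^{q-1}$, so that $\Delta\psi\geq-P\psi$ and $(1+r)P\to0$ at infinity. Let $X$ be the space of measurable functions with norm $\sup(1+r)^b|w|$. Since $\inf v>0$, Theorem \ref{decay} shows that the operator $w\mapsto G(\frac w{1+r})$ is bounded on $X$. As $\psi\in X$, the function $G(P\psi)$ tends to zero at infinity. The maximum principle gives
\begin{equation}\label{sub}
\psi\leq G(P\psi).
\end{equation}

Fix $\beta$ with $\sqrt\lambda/q<\beta<\sqrt\lambda$, and let $Y$ be the space with norm $\|e^{\beta r}w\|_{L^2}$. Use (\ref{ag}) with $t=0$ and $\zeta=e^{\beta\min\{r,d\}}$, and let $d\to\infty$. This shows that $G$ has norm at most $(\lambda-\beta^2)^{-1}$ on $Y$. So for large $R$ the positive operator
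\begin{equation*}
Tw=G\left(\chi_{M\setminus B(p,R)}\,Pw\right)
\end{equation*}
has norm at most $\frac12$ on both $X$ and $Y$. By (\ref{sub}), $\psi\leq w_0+T\psi$, where $w_0=G(\chi_{B(p,R)}P\psi)\in Y$. Iterating, and using that $T^j\psi\to0$ in $X$, we get $\psi\leq\sum_{j\geq0}T^jw_0$. Hence $\psi\in Y$.

By Lemma \ref{mv},
\begin{equation}\label{mvpsi}
\psi(x)\leq\sup_{B(x,1)}P\psi+C\,\|\psi\|_{L^2(B(x,1))}.
\end{equation}
Since $P\to0$ at infinity and $\psi\in Y$, there is $C_1$ such that
\begin{equation*}
\psi(x)\leq\tfrac12e^{-\beta}\sup_{B(x,1)}\psi+C_1e^{-\beta r(x)}\quad\text{for all }x\in M.
\end{equation*}
The finite number $S_d=\sup_Me^{\beta\min\{r,d\}}\psi$ therefore satisfies $S_d\leq\frac12S_d+C_1$. Letting $d\to\infty$ gives $\psi\leq2C_1e^{-\beta r}$, and so $P\leq Ce^{-(q-1)\beta r}$.

On $A_j=B(p,j+1)\setminus B(p,j)$ we now have $\|P\psi\|_{L^2(A_j)}\leq Ce^{-q\beta j}$. Apply Lemma \ref{agmon} to $\chi_{A_j}P\psi$ with $t=0$ and $d=(r(x)-j-2)_+$. By (\ref{sub}) and $q\beta>\sqrt\lambda$,
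\begin{equation*}
\|\psi\|_{L^2(B(x,1))}\leq C\sum_{j\geq0}e^{-\sqrt\lambda(r(x)-j)}e^{-q\beta j}\leq Ce^{-\sqrt\lambda\,r(x)}.
\end{equation*}
As $P\psi\leq Ce^{-q\beta r}$, the theorem follows from (\ref{mvpsi}).
\end{proof}

To see that the exponent is optimal, let $M=\mathbb{R}\times\mathbb{H}^{n-1}$, $n\geq3$, and let $\psi=G\varphi$ for a nonzero $\varphi\geq0$ in $C_0^\infty(M)$. Then $\psi$ is positive and, by (\ref{p2}), decays exponentially. So it satisfies the hypotheses for large $c$. The heat kernel between $(0,o)$ and $(s,o)$ has the form $e^{-s^2/4t}e^{-(\lambda_1+o(1))t}$ as $t\to\infty$. Integrating over times near $s/(2\sqrt{\lambda_1})$ gives $\psi(s,o)\geq e^{-(\sqrt{\lambda_1}+o(1))s}$.

\section{Examples}

In this section we show that our estimates are sharp, and we prove Theorems \ref{counter} and \ref{sphere}. All examples are Riemannian. We write $A\simeq B$ if $A/B$ lies between two positive constants. If $\varphi\geq0$ and $u$ is a solution of the Poisson equation which is bounded below, the maximum principle on an exhaustion gives $G\varphi\leq u-\inf u$. So no bounded solution exists when $G\varphi$ is unbounded.

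Let $(N,g_N)$ be a flat torus of dimension $n-1$ and unit volume. For a smooth positive function $m(\sigma)$, consider
\begin{equation}\label{model}
M=(0,\infty)\times N,\qquad g=m\,d\sigma^2+m^{\frac1{n-1}}g_N.
\end{equation}
The metric is complete if $\int\sqrt m\,d\sigma$ diverges at both ends. The volume element is $m\,d\sigma\,dN$, and $\Delta\phi=\phi''/m$ for functions of $\sigma$. Since $|\nabla\phi|^2\geq(\partial_\sigma\phi)^2/m$, we have $\lambda_1\geq\lambda$ provided that
\begin{equation}\label{hardy}
\lambda\int_0^\infty\phi^2\,m\,d\sigma\leq\int_0^\infty(\phi')^2\,d\sigma\quad\text{for all }\phi\in C_0^\infty(0,\infty).
\end{equation}
If (\ref{hardy}) holds with $\lambda>0$ and the metric is complete, then for $\varphi=\varphi(\sigma)\geq0$,
\begin{equation}\label{Gmodel}
G\varphi(\sigma)=\int_0^\infty\min\{\sigma,s\}\,\varphi(s)\,m(s)\,ds.
\end{equation}
Indeed, for bounded $\varphi$ with compact support, the right side solves the equation, is linear near $0$ and is constant near $\infty$. It is thus a limit of compactly supported functions in the norm $\|\phi'\|_{L^2}$, and it lies in $L^2(M)$ by (\ref{hardy}). So it equals $G\varphi$. The general case follows by monotone convergence.

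\begin{proposition}\label{sharp}
For every $n\geq2$ and $\theta\geq1$ there is a family of complete $n$-manifolds with $\lambda_1\geq1$, and of subsets $A\subset E$, along which
\begin{equation*}
\V(A)\to1,\qquad\V(E)\to\theta,\qquad\int_A\int_EG\to1+\frac14\ln\theta.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\varepsilon=\frac1{4\theta}$ and $\sigma_0=\varepsilon+\frac34$. Let $\mu$ be the sum of the unit mass at $\sigma_0$ and the measure $\frac14(\sigma-\varepsilon)^{-2}d\sigma$ on $[2\varepsilon,\varepsilon+\frac14]$. Direct integration gives
\begin{equation*}
\int d\mu=\theta\quad\text{and}\quad\int\sigma\,d\mu=1+\frac14\ln\theta.
\end{equation*}
With $\Phi$ as in (\ref{Phi}), the positive function $h(\sigma)=\Phi(\min\{\sigma,\sigma_0\})$ satisfies $-h''=h\mu$ in the sense of distributions. Hence
\begin{equation*}
\int(\phi')^2\,d\sigma-\int\phi^2\,d\mu=\int h^2\left((\phi/h)'\right)^2d\sigma\geq0,
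\end{equation*}
so $\mu$ satisfies (\ref{hardy}) with $\lambda=1$. The same is true of the dilated measures $\mu_c$ given by $\int\phi\,d\mu_c=c^{-1}\int\phi(c\sigma)\,d\mu$. It is also true of $\frac14\sigma^{-2}d\sigma$, by Hardy's inequality.

Average $\mu_c$ against a smooth probability density in $c$ supported in $(1-\delta,1+\delta)$. The result has a smooth density $m_\delta$. Take
\begin{equation*}
m=(1-\delta)\,m_\delta+\frac{\delta}{4\sigma^2}
\end{equation*}
in (\ref{model}). The metric is complete and $\lambda_1\geq1$. Let $A=\{|\sigma-\sigma_0|\leq\delta\sigma_0\}$ and $E=\{\varepsilon<\sigma<2\}$. As $\delta\to0$, we have $\V(A)\to1$ and $\V(E)\to\theta$. By (\ref{Gmodel}), the double integral tends to $\int\sigma\,d\mu$.
\end{proof}

For the next examples we substitute $\sigma=e^{-t}$ and $m=e^{2t}Q(t)$. Then
\begin{equation*}
g=Q\,dt^2+\left(e^{2t}Q\right)^{\frac1{n-1}}g_N,\qquad d\V=e^tQ\,dt\,dN,
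\end{equation*}
and (\ref{Gmodel}) becomes
\begin{equation}\label{Gt}
G\varphi(t)=e^{-t}\int_{-\infty}^t\varphi\,Q\,e^s\,ds+\int_t^\infty\varphi\,Q\,ds.
\end{equation}
Suppose that $\int_t^{t+1}Q$ is bounded in $t$. Then $\int_\sigma^\infty m\leq B/\sigma$ for some $B$. For $\phi$ vanishing near $\sigma=0$, integration by parts and Hardy's inequality give
\begin{equation}\label{muck}
\int\phi^2\,m\,d\sigma\leq2B\int\frac{|\phi\,\phi'|}\sigma\,d\sigma\leq4B\int(\phi')^2\,d\sigma.
\end{equation}
This is the criterion of Muckenhoupt \cite{Mu}, and it shows that $\lambda_1>0$.

The choice $Q=1$ is a hyperbolic manifold with $K=(n-1)^{-2}$ and $\lambda_1=\frac14$. Along the cusp $t\to-\infty$ we have $v(x)\simeq e^t\simeq e^{-2\sqrt{\lambda_1}r(x)}$. By (\ref{Gt}), $G\varphi$ does not tend to zero there for any nonzero $\varphi=\varphi(t)\geq0$. This is the threshold mentioned after Theorem \ref{main}. Moreover, $E=\{-R<t<0\}$ has diameter at most $R+C$, while $G\chi_E=R$ on $\{t\leq-R\}$. So the second constant in Corollary \ref{ric} is attained.

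\begin{proof}[Proof of Theorem \ref{counter}]
We first prove (i) and (ii). Let $\ell:\mathbb{R}\to(0,1]$ be smooth, equal to $|t|^{\frac1k-1}$ near one end of $\mathbb{R}$ and to $1$ near the other. We call the first end slow. Fix a nonzero $\eta\geq0$ in $C_0^\infty(0,1)$, and define $Q$ by
\begin{equation*}
\sqrt{Q(t)}=\ell(t)+\sum_{j\in\mathbb{Z}}\frac1{\ell(j)}\,\eta\left(\frac{t-j}{\ell(j)^2}\right).
\end{equation*}
Then
\begin{equation*}
\int_j^{j+1}Q\simeq1,\qquad\int_j^{j+1}\sqrt Q\simeq\ell(j),\qquad\frac{c}{1+|t|}\leq\sqrt Q\leq C(1+|t|).
\end{equation*}
So the metric is complete and $\lambda_1>0$. The slice $\{t=0\}$ is compact, so $r=|\int_0^t\sqrt Q|+O(1)$. Therefore $1+r\simeq(1+|t|)^{1/k}$ on the slow end, and $1+r\simeq1+|t|$ on the other end. Also, the volume of $\{t<T\}$ is at most $Ce^T$.

On $\{|t-t_0|\leq1\}$ the metric is bi-Lipschitz, with constant $L=C(1+|t_0|)$, to the flat metric $dt^2+e^{2t_0/(n-1)}g_N$. So a ball of radius $s=cL^{-1}\min\{1,e^{t_0/(n-1)}\}$ centered on $\{t=t_0\}$ is $L$-bi-Lipschitz to a Euclidean domain. The Euclidean Sobolev inequality gives (\ref{sob}) with $\xi=cL^{-C}s^n$. Thus
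\begin{equation*}
v\geq c\,(1+|t|)^{-C}\min\{1,e^{Ct}\}.
\end{equation*}
It follows that the bounds on $\V$ and $v$ in (i) hold if the slow end is $t=+\infty$, and those in (ii) hold if it is $t=-\infty$.

Let $\varphi=\varphi(t)\geq0$ be smooth, equal to $1/|t|$ near the slow end and to $0$ near the other. After multiplying by a small constant, $\varphi\leq(1+r)^{-k}$. By (\ref{Gt}), $G\varphi(t)\geq\int_t^\infty\varphi\,Q$. This is infinite in case (i), and it is unbounded as $t\to-\infty$ in case (ii).

For (iii) we start with the hyperbolic plane, with metric $g_0$, area element $dA_0$ and Green's function $G_0$. Let $p_j$, $j\geq1$, be the points at distance $3j$ from $p$ along a geodesic ray, and let $D_j$ be the disk of radius $\frac1{10}$ about $p_j$. Put $\sigma_j=G_0(p_j,\cdot)$ and $t_j=-\ln\sigma_j$. Then $D_j=\{t_j<t_*\}$ with $t_*$ independent of $j$. Choose $Q_j\geq0$ in $C_0^\infty(-\infty,t_*)$ such that
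\begin{equation*}
\int_t^{t+1}Q_j\leq2\ \text{ for all }t,\qquad\int Q_j\geq\frac j{\omega(5j)},\qquad\int\sqrt{Q_j}\leq\frac1{10}.
\end{equation*}
A finite sum of very narrow bumps of unit mass, spaced one unit apart, has these properties. Define
\begin{equation*}
\rho_j=Q_j(t_j)\,|\nabla t_j|^2_{g_0},\qquad g=\Big(1+\sum_j\rho_j\Big)g_0.
\end{equation*}
As $g\geq g_0$, this metric is complete. By conformal invariance its Green's function is $G_0$.

In terms of the normalized angle $\vartheta\in\mathbb{R}/\mathbb{Z}$ about $p_j$, we have $|\nabla\sigma_j|^2g_0=d\sigma_j^2+d\vartheta^2$. So $\rho_jg_0$ has the form (\ref{model}) with $n=2$ and $m=e^{2t}Q_j$. Apply (\ref{muck}) to the product of $\phi$ with a cut-off function equal to $1$ on $D_j$ and supported in the unit disk $D_j'$ about $p_j$. This gives
\begin{equation*}
\int\phi^2\rho_j\,dA_0\leq C\int_{D_j'}\left(|\nabla\phi|^2_{g_0}+\phi^2\right)dA_0
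\end{equation*}
with $C$ independent of $j$. Summing over $j$ and using $\lambda_1(g_0)>0$, we find that $\lambda_1(g)>0$.

Each $\rho_j$ adds area $\int e^tQ_j\,dt\leq C$, so $\V(p,R)\leq Ce^R$. It adds at most $\frac1{10}$ to the length of a radius of $D_j$. Hence $r\leq4j+\frac12$ on $D_j$. Moreover, every point is within $g$-distance $\frac12$ of the center of a $g_0$-disk of radius $\frac1{10}$ on which $g=g_0$. So $\V(x,1)$ is bounded below.

Let $\varphi$ be smooth and supported in $\bigcup_jD_j$, with $0\leq\varphi\leq\omega(5j)$ on $D_j$ and $\varphi=\omega(5j)$ on the support of $\rho_j$. Then $\varphi\leq\omega(r)$, and
\begin{equation*}
G\varphi(p_j)\geq\omega(5j)\int\sigma_j\,\rho_j\,dA_0=\omega(5j)\int Q_j\geq j.
\end{equation*}
This proves (iii) for $n=2$. For $n>2$, take the product with a flat torus of diameter $\frac1{10}$. A bounded solution on the product would average to a bounded solution on the surface.
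\end{proof}

In the last example, the mass of the Green's function is concentrated along a ray. We choose the metric so that long segments of this ray stay near a geodesic sphere.

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $\alpha$ be a smooth $2$-periodic function with $\cos\alpha(s)=-s$ for $|s|\leq\frac12$. For $z=(x_1,x_2)=e^s(\cos\theta,\sin\theta)$ in $\mathbb{R}^2$, define
\begin{equation*}
h(z)=\exp\big(s+\cos(\theta-\alpha(s))\big),
\end{equation*}
and set $h(0)=0$. Since $(\partial_s+\alpha'\partial_\theta)\ln h=1$, the function $h$ has no critical points in $\mathbb{R}^2\setminus\{0\}$. Also $h(e^2z)=e^2h(z)$. So on $\{|z|\geq1\}$ the Euclidean length $|\nabla h|$ is bounded above and below, and it has bounded derivatives of all orders. Finally,
\begin{equation}\label{flat}
h(x_1,0)=e^{2j}\quad\text{for }x_1\in J_j:=\big[e^{2j-\frac12},e^{2j+\frac12}\big].
\end{equation}

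Let $\beta$ be a smooth positive function on $\mathbb{R}^2$ equal to $|\nabla h|^2$ for $|z|\geq1$, and let $w=e^{x_1}/\cosh x_2$. With a flat torus $T$ of dimension $n-2$ and unit volume, define
\begin{equation*}
M=\mathbb{R}^2\times T,\qquad g=\beta\,(dx_1^2+dx_2^2)+w^{\frac2{n-2}}g_T.
\end{equation*}
This metric is complete. Its curvature is bounded, because $\beta\simeq1$ and the first and second derivatives of $\ln\beta$ and $\ln w$ are bounded. The volume element is $\beta w\,dz\,dT$. For $\phi\in C_0^\infty(M)$,
\begin{equation*}
\int_M|\nabla\phi|^2\geq\int(\partial_{x_1}\phi)^2\,w\,dz\,dT\geq\frac14\int\phi^2\,w\,dz\,dT\geq\frac1{4\sup\beta}\int_M\phi^2,
\end{equation*}
so $\lambda_1>0$.

Outside the compact set $\{h\leq e\}\subset M$ we have $|\nabla h|_g=1$. Following the gradient lines of $h$, we see that the distance to this set is $h-e$. Hence $|r-h|\leq C$ on $M$. Let
\begin{equation*}
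I=[-1,1],\qquad S=I\times I\times T,\qquad S_j=J_j\times I\times T\quad(j\geq1).
\end{equation*}
By (\ref{flat}) there is $C_1$, independent of $j$, such that
\begin{equation}\label{shell}
|r-e^{2j}|\leq C_1\quad\text{on }S_j.
\end{equation}

On functions of $z$ we have $\Delta=\beta^{-1}(\Delta_1+\Delta_2)$. Here $\Delta_1$ and $\Delta_2$ are the weighted Laplacians on $\mathbb{R}$ for the measures $d\mu_1=e^{x_1}dx_1$ and $d\mu_2=dx_2/\cosh x_2$. Thus $G\chi_S=(-\Delta_1-\Delta_2)^{-1}(\beta\chi_S)$. Since $\beta\simeq1$,
\begin{equation*}
\int_S\int_{S_j}G\geq c\int_0^\infty\big\langle e^{t\Delta_1}\chi_I,\chi_{J_j}\big\rangle_{\mu_1}\big\langle e^{t\Delta_2}\chi_I,\chi_I\big\rangle_{\mu_2}\,dt.
\end{equation*}
The measure $\mu_2$ is finite, so the constants lie in the $L^2$ kernel of $\Delta_2$. By the spectral theorem, the second factor is at least $\mu_2(I)^2/\mu_2(\mathbb{R})$ for all $t$. The Green's function of $\Delta_1$ is $e^{-\max\{x,y\}}$. Therefore,
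\begin{equation*}
\int_S\int_{S_j}G\geq c\int_I\int_{J_j}e^{-y}\,e^y\,e^x\,dy\,dx\geq c\,e^{2j}.
\end{equation*}
For large $j$, the local Harnack inequality gives $G(x,y)\leq C\,G(p,y)$ for $x\in S$ and $y\in S_j$. So by (\ref{shell}) and the co-area formula,
\begin{equation*}
\int_{e^{2j}-C_1}^{e^{2j}+C_1}\left(\int_{\partial B(p,t)}G(p,y)\,dy\right)dt\geq\int_{S_j}G(p,y)\,dy\geq c\,e^{2j}.
\end{equation*}
This proves the theorem.
\end{proof}

The manifold just constructed is collapsed at infinity. However, the bound asked for in \cite{MSW} fails even on the symmetric space $\mathbb{R}\times\mathbb{H}^{n-1}$, $n\geq3$. Let $x=(0,o)$ and $p_R=(-R,o)$. The distance from $p_R$ to a fixed point $(s,y)$ is $R+s+o(1)$ as $R\to\infty$. By Fatou's lemma and the stochastic completeness of $\mathbb{H}^{n-1}$,
\begin{equation*}
\liminf_{R\to\infty}\int_{B(p_R,R+1)\setminus B(p_R,R)}G(x,\cdot)\geq\int_0^\infty\int_0^1\frac{e^{-s^2/4t}}{\sqrt{4\pi t}}\,ds\,dt=\infty.
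\end{equation*}
By homogeneity one may keep $p$ fixed and move $x$ instead. We do not know whether such examples exist in dimension two.

\end{document}
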